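\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Zt}{\mathbb Z_{(2)}}
\newcommand{\kk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\II}{\mathbb I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\sm}{s^{\mathfrak m}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\title{Hoffman-type generators for alternating\\ multiple zeta values over $\Zt$}
\author{Claude}
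\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Machida showed that the multiple $s$ values with entries in $\{1,2\}$ span the
alternating multiple zeta values over $\Q$. We prove that they span over the ring
$\Zt$ of rational numbers with odd denominators, and that no smaller ring suffices
for motivic values. We determine the coefficients modulo $2$ and bound their $2$-adic
valuations. We also show that each generator can be replaced by one explicit summand.
\end{abstract}

\section{Introduction}
For an index $\kk=(k_1,\dots,k_r)$ of positive integers and signs $\epsilon_i=\pm1$
with $(k_r,\epsilon_r)\ne(1,1)$, consider the alternating multiple zeta value (AMZV)
\[
\zeta\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}
=\sum_{0<n_1<\dots<n_r}\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Its weight is $k_1+\dots+k_r$ and its depth is $\dep\kk=r$. A bar over $k_i$ indicates
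$\epsilon_i=-1$. The values without bars are the multiple zeta values (MZVs).

Brown (\cite{Br}) proved Hoffman's conjecture (\cite{Ho}) that the MZVs with entries in
$\{2,3\}$ span all MZVs over $\Q$. Recently Hirose (\cite{Hi}) proved that they span over
$\Zt$. For AMZVs of weight $N$, Deligne (\cite{De}) gave $F_{N+1}$ generators over $\Q$,
where $F_N$ is the $N$-th Fibonacci number. Hirose and Sato (\cite{HS}) showed that the
expansions in Deligne's generators have odd denominators once every value is multiplied
by $2^{\dep}$. This rescaling is needed, as $\zeta(1,\bar2)=-\zeta(\bar3)/6$ shows.

Let $\II_N$ be the set of indices of weight $N$ with entries in $\{1,2\}$, so that
$\#\II_N=F_{N+1}$. Charlton (\cite{Ch}) found generators over $\Q$ indexed by $\II_N$,
namely regularized multiple $t$ values. Machida (\cite{Ma}) then proved that the
convergent multiple $s$ values
\[
s(\bl)=\sum_{\substack{\epsilon_i=\pm1\ (l_i=2)\\ \epsilon_i=-1\ (l_i=1)}}
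\zeta\binom{l_1,\dots,l_r}{\epsilon_1,\dots,\epsilon_r}\qquad(\bl\in\II_N)
\]
span the AMZVs of weight $N$ over $\Q$, and that their motivic versions $\sm(\bl)$ form a
basis. His proof combines linear independence with a dimension count, so it does not
control the coefficients. Our main result determines the ring in which they lie.

\begin{thm}\label{thm:main}
Every alternating multiple zeta value of weight $N$ is a $\Zt$-linear combination of
$\{s(\bl)\mid\bl\in\II_N\}$. The same holds for motivic values, and the coefficients of
the motivic expansions, taken over all weights, generate the ring $\Zt$.
\end{thm}

The parity of each coefficient is given by a rule for deleting letters from a word
(Theorem~\ref{thm:basis}). We also prove a finer divisibility statement, which covers
sums with parity conditions such as multiple $t$ values. Let $v_2$ be the $2$-adic
valuation, let $\deg_i\bl$ be the number of entries $i$ in $\bl$, and put
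$x_+=\max(x,0)$.

\begin{thm}\label{thm:val}
Let $(k_1,\dots,k_r)$ have weight $N$. Let each of $\chi_1,\dots,\chi_r$ be one of the
functions $1$, $(-1)^n$, $1+(-1)^n$, $1-(-1)^n$, with $\chi_r(n)=(-1)^n$ if $k_r=1$.
Suppose that $j$ of them are of the last two kinds. Then
\[
\sum_{0<n_1<\dots<n_r}\frac{\chi_1(n_1)\cdots\chi_r(n_r)}{n_1^{k_1}\cdots n_r^{k_r}}
=\sum_{\bl\in\II_N,\ \deg_1\bl\le r}c_\bl\,s(\bl)
\]
with rational numbers $c_\bl$ satisfying
$v_2(c_\bl)\ge(\dep\bl-r)_++(j-\deg_2\bl)_+$.
\end{thm}

The generator $s(\bl)$ is a sum of $2^{\deg_2\bl}$ AMZVs. One of them is enough. Write
\[
\bl=(\{1\}^{j_1},2,\dots,\{1\}^{j_r},2,\{1\}^{j_{r+1}}),
\]
and let $q$ be the least $i\le r$ with $j_i>0$, or $q=r+1$ if there is none. Put
$\eta_i=-1$ if $i<q$, or if $i=q\le r$, $j_q=1$ and $j_{q+1}$ is even. Put $\eta_i=1$ for
all other $i\le r+1$. Let $z(\bl)$ be the summand of $s(\bl)$ in which the $i$-th entry
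$2$ has the sign $(-1)^{j_{i+1}}\eta_i\eta_{i+1}$.

\begin{thm}\label{thm:single}
Every alternating multiple zeta value of weight $N$ is a $\Zt$-linear combination of
$\{z(\bl)\mid\bl\in\II_N\}$, and likewise for motivic values.
\end{thm}

Our relations come from the family of hyperlogarithms introduced in \cite{HS}. The
strategy of reducing such confluence relations modulo $2$ is that of \cite{HS} and
\cite{Hi}. We isolate two congruences that hold without rescaling, and show that the
resulting quotient is dual to the algebra over $\Ft$ generated by one letter and one
commutator. The multiple $s$ values turn out to be dual to a monomial basis of this
algebra. For real numbers, the proofs of Theorems~\ref{thm:main} and~\ref{thm:single}
are effective and use no motives. The results of \cite{Ma} enter only in Section~6.

Section~2 fixes notation, and Section~3 proves the two congruences. In Section~4, we
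compute multiple $s$ values modulo $2$. Theorem~\ref{thm:main} is proved in Section~5. In
Section~6, we determine the ring spanned by motivic AMZVs over $\Zt$ and deduce
Theorem~\ref{thm:val}. Section~7 contains the proof of Theorem~\ref{thm:single}.

\section{Motivic setup}
In this section, we collect standard facts; see \cite{DG} and \cite[\S4]{Ma}. The letters
$a,b,c$ stand for the points $0,1,-1$, and also for the forms $dy/y$, $dy/(y-1)$,
$dy/(y+1)$. For a word $w=w_1\cdots w_n$ in these letters, let
$I(w)=I^{\mathfrak m}(0;w;1)$ be the motivic iterated integral along the straight path,
with tangent vectors $1$ at $0$ and $-1$ at $1$. We put $w_0=a$ and $w_{n+1}=b$. The word
is \emph{convergent} if $w_1\ne a$ and $w_n\ne b$, and $\dep w$ is its number of nonzero
letters. We have
\begin{equation}\label{eq:word}
\zm\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}
=(-1)^rI(\eta_1a^{k_1-1}\cdots\eta_ra^{k_r-1}),\qquad \eta_i=\epsilon_i\cdots\epsilon_r .
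\end{equation}
Let $\HH_N$ (resp.\ $\E_N$) be the span over $\Q$ (resp.\ $\Zt$) of the $I(w)$ with $w$ of
length $N$, and put $\E=\bigoplus_N\E_N$. By \cite{De}, $\dim\HH_N=F_{N+1}$.

We have $I(u)I(w)=I(u\shuffle w)$ and $I(a)=I(b)=0$. Modulo shuffle multiples of $a^m$
and $b^m$ ($m\ge1$), every word is a $\Z$-linear combination of convergent rearrangements
of its letters. This follows from the regularization formulas
$uxb^m\equiv(-1)^m(u\shuffle b^m)x$ for a letter $x\ne b$ and
$a^mxu\equiv(-1)^mx(a^m\shuffle u)$ for $x\ne a$ (cf.\ \cite{IKZ}). Thus $\E$ is a ring,
and it is the $\Zt$-span of the convergent motivic AMZVs.

Let $u=u(a,b)$ and $w=w(a,b,c)$ be convergent. The substitutions $y\mapsto y^2$,
$y\mapsto1-y$ and $y\mapsto(1-y)/(1+y)$ give
\begin{gather}
I(u)=I(u(2a,b+c))=\pm I(u^\dagger),\label{eq:dist}\\
I(w)=\pm I(\overleftarrow{w}(b-c,a-c,-c)).\label{eq:dual}
\end{gather}
Here $\overleftarrow w$ is the reversed word and $u^\dagger=\overleftarrow u(b,a)$.
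Finally, $\langle\,,\rangle$ denotes the pairing for which the words are orthonormal.

\section{Two congruences}
In this section, we reduce all words to $F_{N+1}$ words in $a$ and $c$. For
$\bl\in\II_N$, let $n(\bl)$ be the word obtained from $\bl$ by $1\mapsto c$ and
$2\mapsto ac$. Read backwards, these are the words of the basis conjectured by Zlobin
(see \cite[\S2]{Zh}).

\begin{prop}\label{prop:normal}
The elements $I(n(\bl))$ $(\bl\in\II_N)$ form a $\Zt$-basis of $\E_N$. For a word $w$, the
coefficient of $I(n(\bl))$ in $I(w)$ has valuation at least $\dep\bl-\dep w$.
\end{prop}

\subsection{Confluence relations}
Let $w=w_1\cdots w_n$ be a word in one of the alphabets
\[
\Sigma_1=\{0,t,-1\},\qquad\Sigma_2=\{0,-t^2,-1\},
\]
and put $w_0=0$, $w_{n+1}=t$. Setting $t=1$ gives a word $\bar w$ in $a,b,c$. For
$0<t\le1$, let $J(w;t)$ be the real iterated integral of $w$ from $0$ to $t$, with
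tangent vectors $1$ and $-1$. Put $\lambda(\alpha,\beta)=d\log(\alpha-\beta)$ and
$\lambda(\alpha,\alpha)=0$. Regarding $a,b,c$ as forms in $t$, we have
\begin{equation}\label{eq:table}
\begin{aligned}
\lambda(0,t)&=a,&\lambda(-1,t)&=c,&\lambda(-t^2,t)&=a+c,\\
\lambda(0,-1)&=0,&\lambda(0,-t^2)&=2a,&\lambda(-1,-t^2)&=b+c.
\end{aligned}
\end{equation}
Define $\Z$-linear operators $\partial_a,\partial_b,\partial_c$ by
\[
\sum_{x=a,b,c}\partial_xw\otimes x
=\sum_{i=1}^nw_1\cdots\widehat{w_i}\cdots w_n\otimes
\bigl(\lambda(w_i,w_{i+1})-\lambda(w_{i-1},w_i)\bigr),
\]
and put $\partial_u=\partial_{u_1}\cdots\partial_{u_m}$ for $u=u_1\cdots u_m$.
Goncharov's differential formula (\cite{Go}) reads
\begin{equation}\label{eq:ode}
dJ(w;t)=\sum_xJ(\partial_xw;t)\,x .
\end{equation}

Define a linear map $Z$ as follows. If $w$ contains $-1$, then $Z(w)=0$. Otherwise
$Z(w)=I(\bar w)$ for $\Sigma_1$, and $Z(w)=I^{\mathfrak m}(0;\bar w;\infty)$ for
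$\Sigma_2$, taken along the positive axis with unit tangent vectors. The substitution
$y\mapsto y/(1+y)$ shows that, in both cases, $Z(w)$ is a $\Z$-linear combination of
motivic MZVs. Moreover, $Z(0^m)=0$ for $m\ge1$.

The following lemma is a case of the motivic confluence relations of \cite{HS}. We
include a proof in the form we need.

\begin{lem}\label{lem:conf}
We have $I(\bar w)=\sum_uZ(\partial_uw)\,I(u)$, where $u$ runs over the words in $a,b,c$.
\end{lem}

\begin{proof}
Rescale the variable of integration by $t$ for $\Sigma_1$ and by $t^2$ for $\Sigma_2$.
If $w$ contains $-1$, then $J(w;t)=O(t|\log t|^n)$ as $t\to0$. Otherwise the regularized
limit of $J(w;t)$, that is, the constant term of its expansion in $\log t$, is the period
of $Z(w)$. Integrating \eqref{eq:ode} from $0$ to $1$ proves the identity for real numbers.

To lift it, consider the category $\mathcal T$ of pairs $(V,\Lambda)$, where $V$ is a
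finite-dimensional graded $\Q$-vector space and $\Lambda$ is a $\Q$-structure on
$\Hom(V,\C)$ for which the annihilator of each $V_{\le m}$ is rational. Morphisms are the
graded maps whose transposes preserve the $\Q$-structures. This is the category of mixed
Hodge--Tate structures with a de Rham $\Q$-structure. The realization functor from mixed
Tate motives over $\Z[1/2]$ to $\mathcal T$ is fully faithful, with image stable under
subobjects (\cite[Proposition 2.14]{DG}). Hence it suffices to prove the identity for
matrix coefficients in $\mathcal T$ (cf.\ \cite{Br2}).

Let $O\in\mathcal T$ be the span of the words in $a,b,c$ of length at most $n$, with
$\Lambda$ spanned by the integrals along all paths from $0$ to $1$. Define $O'$ in the
same way, using paths from $0$ to $1$ in $\C\setminus\{0,1\}$ for $\Sigma_1$, and paths
from $0$ to $\infty$ in $\C\setminus\{0,-1\}$ for $\Sigma_2$. Let $V$ be the span of the
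words in $\Sigma_i$ of length at most $n$. For $t\ne0,\pm1$, the points of
$\Sigma_i\cup\{t\}$ are distinct. So the paths $\gamma$ from $0$ to $t$ form a local
system, and the integrals $J_\gamma$ along them solve \eqref{eq:ode}. By Chen's theorem,
the $J_\gamma$ span a $\Q$-structure on the space of solutions, compatible with the length
filtration. Regularized limits at $t=0$ and $t=1$ transport it to $\Hom(V,\C)$ and define
objects $V^0,V^1\in\mathcal T$. The following graded maps are morphisms.
\begin{itemize}
\item The map $V^1\to V^0\otimes O$, $w\mapsto\sum_u\partial_uw\otimes u$. Its transpose
sends a pair of paths $(\gamma,\delta)$ to the limit at $1$ of the continuation of
$J_\gamma$ along $\delta$, and this continuation is some $J_{\gamma'}$.
\item The map $V^1\to O$, $w\mapsto\bar w$. A path from $0$ to $1$ avoids a neighborhood
of $-1$, so it deforms to a path $\gamma$ for $t$ near $1$, and $J_\gamma$ is continuous
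at $t=1$.
\item The map $V^0\to O'$ that kills the words containing $-1$ and sends any other $w$ to
$\bar w$. Indeed, the computation in the first paragraph applies to every path in the
rescaled variable.
\end{itemize}
Compare the matrix coefficients attached to the straight paths. The second map identifies
that of $w\in V^1$ with $I(\bar w)$. The first and third identify it with
$\sum_uZ(\partial_uw)I(u)$.
\end{proof}

\subsection{Reduction modulo 2}
To keep track of the depth, fix a rational number $0\le\theta<1$. Let $\F^\mu$
(resp.\ $\F^{>\mu}$) be the $\Zt$-span of the elements $2^eI(w)$ with $e\in\Z$ and
$e-\theta\dep w\ge\mu$ (resp.\ $>\mu$). Then $\F^\mu\F^\nu\subseteq\F^{\mu+\nu}$ and
$\F^{\mu+1}=2\F^\mu$. For $\theta=0$, we have $\F^0=\E$ and $\F^{>0}=2\E$.

For a word $w$ of length $n$ in $\Sigma_1$ or $\Sigma_2$, put
$\Sym w=\sum_u(\partial_uw)\,u$, summed over the words $u$ of length $n$.

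\begin{lem}\label{lem:sym}
If $w$ has $D$ nonzero letters, then the words in $\Sym w$ have depth at most $D$, and
$I(\bar w-\Sym w)\in\F^{>-\theta(D-1)}$.
\end{lem}

\begin{proof}
Every motivic MZV of weight $m>0$ lies in $\F^{>0}$. Indeed, by \eqref{eq:dist} we may
assume that its depth $d$ is at most $m/2$, and then it lies in $\F^{m-d-\theta d}$.

By \eqref{eq:table}, the operators $\partial_b$ and $\partial_c$ delete only nonzero
letters. So $\dep u+\dep w'\le D$ whenever $w'$ occurs in $\partial_uw$. If $w'$ is
nonempty and $Z(w')\ne0$, then $\dep w'\ge1$ and $Z(w')\in\F^{>0}$. Now apply
Lemma~\ref{lem:conf}.
\end{proof}

From now on, we identify words in $a,b,c$ with words in $\Sigma_1$. Then $\partial_b=0$,
so $\Sym w$ involves only $a$ and $c$. If $w$ itself involves only $a$ and $c$, then
$\Sym w=w$. Let $\iota$ be the substitution $a\mapsto a$, $c\mapsto a+c$.

\begin{prop}\label{prop:cong}
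\textup{(i)} For a word $w$ in $a,b,c$, we have $I(w-\Sym w)\in\F^{>-\theta\dep w}$.

\textup{(ii)} Let $u,z$ be words in $a,c$, where $z$ is empty or begins with $a$. Then
\[
I\bigl((\iota u-u)z\bigr)\in\F^{>-\theta(\dep(uz)-1)}.
\]
\end{prop}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:sym}. For (ii), lift $uz$ to a word $w$ in
$\Sigma_2$ by replacing $c$ with $-t^2$ in $u$ and with $-1$ in $z$. The letters $-t^2$
and $-1$ are nowhere adjacent in $w$. By \eqref{eq:table}, for $w$ and each of its
prefixes, only the term $\lambda(\text{last letter},t)$ survives modulo $2$. Hence
$\Sym w\equiv(\iota u)z\pmod2$. With $D=\dep(uz)$, the even terms contribute an element of
$\F^{1-\theta D}\subseteq\F^{>-\theta(D-1)}$, and Lemma~\ref{lem:sym} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
We work in weight $N$. Let $\G^\mu\subseteq\F^\mu$ be the span of those generators
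$2^eI(w)$ for which $w$ is some $n(\bl)$. Any other word in $a,c$ contains $aa$ or ends
with $a$. So it has the form $w=uaz$, where $z$ is empty or begins with $a$. We have
\begin{equation}\label{eq:rewrite}
(\iota(uc)-uc)z=w+(\iota u-u)(a+c)z .
\end{equation}
The words in the last term have depth at most $\dep w$ and precede $w$ in the
lexicographic order with $a<c$. By Proposition~\ref{prop:cong}(ii) and induction,
\[
I(w)\in\G^{-\theta\dep w}+\F^{>-\theta\dep w}
\]
for all words in $a,c$. By Proposition~\ref{prop:cong}(i), this holds for all words. Thus
$\F^\mu=\G^\mu+\F^{>\mu}$ for every $\mu$. The jumps of the filtration are discrete, so
iteration gives $\F^\mu=\G^\mu+2\F^\mu$. Nakayama's lemma yields $\F^\mu=\G^\mu$.

Taking $\theta=0$, we see that the $F_{N+1}$ elements $I(n(\bl))$ span $\E_N$, so they
form a basis. For general $\theta$, the coefficient of $I(n(\bl))$ in $I(w)$ has valuation
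at least $\theta(\dep\bl-\dep w)$. Let $\theta$ tend to $1$.
\end{proof}

\section{Multiple $s$ values modulo 2}
In this section, all combinations of words have coefficients in $\Ft$ unless $I$ is
applied to them. Put
\[
\Delta_1=\partial_c,\qquad\Delta_2=\partial_a\partial_c+\partial_c\partial_a+\partial_c^2,
\qquad\varphi_\bl=\Delta_{l_1}\cdots\Delta_{l_r}\quad(\bl\in\II_N).
\]
Thus $\varphi_\bl$ is a linear form on the degree $N$ part $\Ft\langle a,b,c\rangle_N$.
Let $K_N$ be the subspace spanned by the elements $w-\Sym w$ and $(\iota u-u)z$ of
Proposition~\ref{prop:cong}.

\begin{prop}\label{prop:kill}
The forms $\varphi_\bl$ vanish on $K_N$.
\end{prop}

\begin{proof}
Let $W\subseteq\Ft\langle a,c\rangle$ be the subalgebra generated by $c$ and $ac+ca$. Put
$g_1=c$ and $g_2=ac+ca+c^2$. Then
$\varphi_\bl(w)=\langle g_{l_1}\cdots g_{l_r},\Sym w\rangle$. Since $\Sym$ is idempotent,
$\varphi_\bl$ kills $w-\Sym w$.

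Define $g/z$ by $\langle g/z,u\rangle=\langle g,uz\rangle$. From $W=\Ft+Wc+W(ac+ca)$, we
get $W/a\subseteq W$ and $W/c\subseteq W+Wa$. Hence $W+Wa$ is stable under division by
any word, and $(W+Wa)/a\subseteq W$. So $W/z\subseteq W$ if $z$ is empty or begins with
$a$. The transpose of $\iota$ is the substitution $a\mapsto a+c$, $c\mapsto c$, which
fixes $W$ pointwise. Therefore
$\langle g,(\iota u-u)z\rangle=\langle g/z,\iota u-u\rangle=0$ for $g\in W$.
\end{proof}

\begin{lem}\label{lem:rule}
On convergent words, with the boundary letters $w_0,w_{n+1}$ counted as neighbors, the
following hold.

\textup{(i)} $\partial_c$ is the sum of the deletions of a letter having exactly one
neighbor equal to $a$.

\textup{(ii)} $\partial_a\partial_c+\partial_c\partial_a$ is the sum of the deletions of
$\beta\gamma$ from a segment $\alpha\beta\gamma\delta$ with $\beta\ne\gamma$,
$\alpha\ne\delta$ and $\{\beta,\gamma\}\ne\{\alpha,\delta\}$.
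\end{lem}

\begin{proof}
Let $e_a=a$, $e_b=a+c$, $e_c=c$ be the three nonzero vectors of $\Ft a\oplus\Ft c$. For
$\alpha\ne\beta$, we have $\lambda(\alpha,\beta)=e_\alpha+e_\beta+(a+c)$. In a convergent
word, the term $a+c$ contributes twice to the shortening of each maximal run of equal
letters. So we may take $e_{w_{i-1}}+e_{w_{i+1}}$ as the coefficient of the deletion of
$w_i$. This proves (i) and shows that convergence is preserved.

In $\partial_a\partial_c+\partial_c\partial_a$, deletions at nonadjacent positions cancel.
Writing $\wedge$ for the determinant, the deletion of $\beta\gamma$ has the coefficient
\[
(e_\alpha+e_\gamma)\wedge(e_\alpha+e_\delta)+(e_\beta+e_\delta)\wedge(e_\alpha+e_\delta)
=(e_\beta+e_\gamma)\wedge(e_\alpha+e_\delta).
\]
This proves (ii).
\end{proof}

Call a word \emph{reduced} if $w_i\ne w_{i+1}$ for $0\le i\le n$. Let $T(m)$ be the
alternating word in $b,c$ of length $m$ that ends with $c$, with $T(0)$ empty. For
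$\eta\in\{b,c\}$, let $B(j,\eta)$ be the alternating word in $b,c$ of length $j+1$ that
ends with $\eta$, followed by $a$. The reduced words are the products
\begin{equation}\label{eq:blocks}
B(j_1,\eta_1)\cdots B(j_r,\eta_r)\,T(m).
\end{equation}
Put $E(j)=B(j,b)+B(j,c)$ and $E(-1)=T(-1)=0$. For
$\bl=(\{1\}^{j_1},2,\dots,\{1\}^{j_r},2,\{1\}^m)$, formula \eqref{eq:word} gives
\[
\sm(\bl)=(-1)^{\dep\bl}I(\mathsf s(\bl)),\qquad\mathsf s(\bl)=E(j_1)\cdots E(j_r)\,T(m).
\]

\begin{lem}\label{lem:blocks}
On the word \eqref{eq:blocks}, $\Delta_1$ acts by the Leibniz rule, with
$B(j,\eta)\mapsto E(j-1)$ and $T(m)\mapsto T(m-1)$. Moreover, $\Delta_2=L+R$. Here $L$
deletes the first factor if $r\ge1$ and $j_1=0$, and $R$ replaces $B(j_r,\eta_r)$ with
$T(j_r)$ if $r\ge1$, $m=0$ and $\eta_r=b$. In all other cases $L$ and $R$ give zero.
\end{lem}

\begin{proof}
The first assertion is Lemma~\ref{lem:rule}(i). It shows that $\Delta_1$ kills each factor
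$E(j)$, so $\Delta_1^2$ just replaces $T(m)$ with $T(m-2)$, or with zero if $m<2$.

In a reduced word, the coefficient in Lemma~\ref{lem:rule}(ii) equals
$[\alpha=\gamma]+[\beta=\delta]$, where the brackets denote truth values. If
$w_{i-1}=w_{i+1}$ with $1<i<n$, then deleting $w_{i-1}w_i$ and deleting $w_iw_{i+1}$ give
the same word, and these terms cancel. Two terms remain. One deletes $w_1w_2$ if $w_2=a$,
and this is $L$. The other deletes $w_{n-1}w_n$ if $w_{n-1}=b$, and this is
$R+\Delta_1^2$.
\end{proof}

\begin{prop}\label{prop:dualbasis}
For $\bl,\bl'\in\II_N$, we have $\varphi_\bl(\mathsf s(\bl'))=\delta_{\bl,\bl'}$.
\end{prop}

\begin{proof}
The operator $\Delta_1$ kills the factors $E(j)$, and $L$ kills any product beginning with
$E(j)$. By Lemma~\ref{lem:blocks},
$\Delta_i\mathsf s(\kk,i')=\delta_{i,i'}\,\mathsf s(\kk)$ for $i,i'\in\{1,2\}$. The claim
follows by induction.
\end{proof}

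\section{Proof of the main theorem}
In this section, we prove the following more precise form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:basis}
The elements $\sm(\bl)$ $(\bl\in\II_N)$ form a $\Zt$-basis of $\E_N$. For a word $w$ of
length $N$, the coefficient $c_\bl(w)$ of $\sm(\bl)$ in $I(w)$ satisfies
\[
c_\bl(w)\equiv\varphi_\bl(w)\pmod2,\qquad v_2(c_\bl(w))\ge\dep\bl-\dep w .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cong} with $\theta=0$, the map $I$ induces a surjection
\[
\Ft\langle a,b,c\rangle_N/K_N\longrightarrow\E_N/2\E_N .
\]
By \eqref{eq:rewrite}, the left-hand side is spanned by the $F_{N+1}$ words $n(\bl)$. By
Propositions~\ref{prop:kill} and~\ref{prop:dualbasis}, the $F_{N+1}$ elements
$\mathsf s(\bl)$ are linearly independent in it. So they form a basis, with dual basis
$\varphi_\bl$. By Nakayama's lemma, the $\sm(\bl)$ span $\E_N$. They form a basis because
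$\E_N$ has rank $F_{N+1}$, and the congruence follows.

The matrix expressing the $2^{\dep\bl}\sm(\bl)$ in terms of the $2^{\dep\bl}I(n(\bl))$ has
entries in $\Zt$ by Proposition~\ref{prop:normal}. It is conjugate to the matrix for the
unscaled bases, so its determinant is a unit. Hence the two scaled families span the same
$\Zt$-module. This module contains $2^{\dep w}I(w)$, again by
Proposition~\ref{prop:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Spanning follows from Theorem~\ref{thm:basis} and the period map. By \eqref{eq:dist},
$\sm(\{2\}^n)=2^{-n}\zm(\{2\}^n)$. Both this element and $\zm(2n)$ are rational multiples
of $\zm(2)^n$ (\cite{Br}). Comparing periods gives
\begin{equation}\label{eq:even}
\sm(\{2\}^n)=\frac{3^n}{(2n+1)!!}\,\frac{\sm(2)^n}{n!},\qquad
\zm(2n)=2^{3n-1}(2n+1)|B_{2n}|\,\sm(\{2\}^n),
\end{equation}
where $B_{2n}$ is the Bernoulli number. Let $p$ be an odd prime and take $n=p-1$. By the
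von Staudt--Clausen theorem, $p$ divides the denominator of the last coefficient. So the
ring generated by the coefficients contains $1/p$.
\end{proof}

\begin{rem}
For real numbers, the spanning argument uses only \eqref{eq:dist}, the shuffle product and
the first paragraph of the proof of Lemma~\ref{lem:conf}. For each word $w$ of length $N$,
it produces an explicit equation
\[
I(w)=\sum_\bl m_{w,\bl}\,s(\bl)+2\sum_{w'}m'_{w,w'}I(w')
\]
between real values, with integer coefficients. The matrix $1-2(m'_{w,w'})$ has odd
determinant, and inverting it computes the expansions.
\end{rem}

\section{Divisibility of the coefficients}
In this section, we determine the ring $\E$ and prove Theorem~\ref{thm:val}. The following
theorem is an integral form of the usual description of motivic AMZVs by words in
$f_1,f_3,\dots$, multiplied by the shuffle product.

\begin{thm}\label{thm:ring}
There is an isomorphism of graded rings
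\[
\Phi\colon\E\xrightarrow{\ \sim\ }\Zt\langle f_1,f_3,f_5,\dots\rangle\otimes
\Zt[f_2^n/n!\mid n\ge1]
\]
sending $(-2)^{-r}\zm(\overline{2r+1})$ to $f_{2r+1}$ and $\sm(2)$ to $f_2$. It maps the
span of the $\sm(\bl)$ with $\deg_1\bl\le d$ onto the span of the monomials with at most
$d$ odd letters. In particular, for $r\ge1$, we have $2^{-e}\zm(2r+1)\in\E$ if and only if
$e\le3r$.
\end{thm}

For each odd $k=2r+1$, choose a linear form $\sigma_k$ on $\HH_k$ that kills products of
elements of positive weight and satisfies $\sigma_k(\zm(\bar k))=(-2)^r$. Applying it to
the left factor of the infinitesimal coaction gives a derivation
$D_k\colon\HH_N\to\HH_{N-k}$. Let $\tau$ exchange $b$ and $c$, and put
\[
\sigma^a=0,\qquad\sigma^b=\sigma=\sum_u\sigma_k(I(u))\,u,\qquad\sigma^c=\tau\sigma .
\]
By the formula of Goncharov and Brown, path composition and homothety (see
\cite[\S4]{Ma}), $D_k$ is induced by the following operator on words:
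\begin{equation}\label{eq:D}
D_kw=\sum_{i=0}^{n-k}\langle\sigma^{w_{i+k+1}}-\sigma^{w_i},\,w_{i+1}\cdots w_{i+k}\rangle\,
w_1\cdots w_i\,w_{i+k+1}\cdots w_n .
\end{equation}
This operator preserves convergence. It lowers the depth, since $I(a^k)=0$.

We use two results of Machida. Let $C_d$ be the $\Q$-span of the $\sm(\bl)$ with
$\deg_1\bl\le d$.
\begin{itemize}
\item[(M1)] For $r\ge1$, modulo products,
$\sm(1,\{2\}^r)\equiv\bigl(1-\frac{2r\,4^r}{4^r-1}\bigr)(-2)^{-r}\zm(\overline{2r+1})$.
\item[(M2)] We have $D_kC_d\subseteq C_{d-1}$. For $d\ge1$, the matrix of
\[
\textstyle\bigoplus_kD_k\colon(C_d/C_{d-1})_N\longrightarrow
\bigoplus_{k\text{ odd}}(C_{d-1}/C_{d-2})_{N-k}
\]
in the bases $\sm(\bl)$ has entries in $\Zt$ and is invertible modulo $2$.
\end{itemize}
Both are proved in \cite[\S\S4--5]{Ma}, where this matrix is called $M_{N,d}$.

\begin{lem}\label{lem:sigma}
We can choose $\sigma_k$ so that $\sigma_k(\E_k)\subseteq\Zt$. Moreover, there is a graded
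ring homomorphism $\pi\colon\E\to\Zt[f_2^n/n!\mid n\ge1]$ with $\pi(\sm(2))=f_2$.
\end{lem}

\begin{proof}
Put $U(\emptyset)=1$ and $U(j_1,\dots,j_m)=(U(j_1,\dots,j_{m-1})\shuffle c^{j_m})a$ for
$j_i\ge0$. This element represents the iterated integral of the forms
$\frac{1}{j_i!}\log^{j_i}(1+y)\frac{dy}y$, so $U$ respects shuffle products. The elements
$U(j_1,\dots,j_m)\shuffle c^n$ are dual to the basis
$\ad_c^{j_1}(a)\cdots\ad_c^{j_m}(a)\,c^n$ of $\Z\langle a,c\rangle$. One sees this by
writing a solution of $dG=G\,(a\frac{dy}y+c\frac{dy}{1+y})$ as $G_1\,(1+y)^c$.

In degree $N$, exactly $F_{N+1}$ elements of this basis have all $j_i\ge1$, and these lie
in $W$ modulo $2$. By the proof of Theorem~\ref{thm:basis}, $W_N$ is the dual space of
$\E_N/2\E_N$. So the elements $I(U(j_1,\dots,j_m)\shuffle c^n)$ with all $j_i\ge1$ form a
$\Zt$-basis of $\E$. In other words,
\[
\E\cong\Zt\langle u_1,u_2,\dots\rangle\otimes\Zt[I(c)^n/n!\mid n\ge1],
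\]
where the first factor is a shuffle algebra and $u_j$ has weight $j+1$. Note that
$u_1=I(ca)=\sm(2)$. Let $\pi$ send the word $u_1\cdots u_1$ of length $m$ to $f_2^m/m!$,
and all other basis elements to zero.

The form $\sigma_1$ is integral. For $k=2r+1\ge3$, take the form given by pairing with the
Lie polynomial $\ad_{u_1}^{r-1}(u_2)$, extended by zero to the terms with $n>0$. It is
integral and kills products. Modulo $2$, it is the element
$\ad_{ac+ca}^r(c)=\ad_{g_2+g_1^2}^r(g_1)$ of $W$, in which $g_1g_2^r$ has coefficient $1$.
By Proposition~\ref{prop:dualbasis}, its value on $\sm(1,\{2\}^r)$ is a unit. By (M1), a
unit multiple of this form has the required normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
With the choices of Lemma~\ref{lem:sigma}, the derivations $D_k$ preserve $\E$ by
\eqref{eq:D}. Put
\[
\Phi(\xi)=\sum_{e\ge0}\ \sum_{k_1,\dots,k_e\text{ odd}}
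f_{k_1}\cdots f_{k_e}\otimes\pi(D_{k_e}\cdots D_{k_1}\xi).
\]
This is a ring homomorphism by the Leibniz rule, and \eqref{eq:D} gives the stated values.
By (M2), $\Phi$ respects the two filtrations in the statement. On the $d$-th graded piece,
it is the composite of $d$ maps as in (M2) and of $\pi$ on the span of the
$\sm(\{2\}^n)$. All of these are invertible over $\Zt$, the last by \eqref{eq:even}. Thus
$\Phi$ is a filtered isomorphism. The final assertion follows from
$\zm(\overline{2r+1})=-(1-4^{-r})\zm(2r+1)$.
\end{proof}

Let $M$ be the $\Zt$-algebra generated under concatenation by $a$, $b+c$ and $2b$. We
extend $c_\bl$ linearly to combinations of words.

\begin{prop}\label{prop:M}
If $w\in M$ is a combination of convergent words, then $v_2(c_\bl(w))\ge\deg_1\bl$.
\end{prop}

\begin{proof}
It suffices to show that $D_kw\in2M$ for all such $w$ and all odd $k$. Indeed, the
coefficient in $\Phi(I(w))$ of a monomial with $e$ odd letters is then divisible by $2^e$,
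and by Theorem~\ref{thm:ring} only monomials with $e\ge\deg_1\bl$ contribute to
$c_\bl(w)$.

The dual lattice of $M$ is $M^\vee=\Zt\langle a,c,h\rangle$, where $h=(b-c)/2$. We first
show that $\sigma\in2M^\vee$ for $k\ge3$. Since $b=c+2h$, we need the coefficients of
$\sigma(a,c,c)$ to be even. They are the numbers $\sigma_k(I(u(a,b+c)))$ for words $u(a,b)$
of length $k$. As $\sigma_k$ kills products, we may assume by regularization that $u$ is
convergent. Let $d=\dep u$. If $d<k/2$, then $d<\dep\bl$ for every $\bl\in\II_k$, so
$I(u(a,b+c))\in2\E$ by Theorem~\ref{thm:basis}. If $d>k/2$, then \eqref{eq:dist} gives
\[
I(u(a,b+c))=\pm2^{2d-k}I(u^\dagger(a,b+c))\in2\E .
\]

By \eqref{eq:D}, the transpose of $D_k$ is $g\mapsto\delta(g)+g\sigma$, where $\delta$ is
the derivation with $\delta(a)=0$, $\delta(b)=[\sigma,b]$ and $\delta(c)=[\tau\sigma,c]$.
For $k=1$, we have $\sigma=-c$. Replacing it with $b-c=2h$ changes $D_1$ only by the
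deletion of a final $b$, which is zero on convergent words. So we may assume that
$\sigma\in2M^\vee$ for every $k$.

Since $\tau(h)=-h$ and $\tau(c)=c+2h$, the map $\tau$ is the identity on $M^\vee/2M^\vee$.
Hence $\sigma-\tau\sigma\in4M^\vee$. It follows that $\delta(c)$ and
\[
\delta(h)=[\sigma,h]+\tfrac12[\sigma-\tau\sigma,c]
\]
lie in $2M^\vee$. Thus the transpose maps $M^\vee$ into $2M^\vee$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Expanding the $\chi_i$ into signs gives an element of the group ring $\Z[\{\pm1\}^r]$. It
lies in $\mathfrak p^j$, where $\mathfrak p$ is the ideal of elements with even
coefficient sum. Let $w$ be the corresponding combination of convergent words, so that the
series is the period of $\pm I(w)$. Since each $D_k$ lowers the depth,
Theorem~\ref{thm:ring} gives $c_\bl(w)=0$ for $\deg_1\bl>r$.

The change of variables $\epsilon\mapsto\eta$ in \eqref{eq:word} is a group automorphism,
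so it preserves $\mathfrak p^j$. Let $t_i$ be the group element that changes the sign of
$\eta_i$, and fix a sign $\pm$. The ideal $\mathfrak p$ is generated by $2$ and the
$t_i\pm1$, and $(t_i\pm1)^2=\pm2(t_i\pm1)$. So $\mathfrak p^j$ has the $\Z$-basis
$2^{(j-|S|)_+}\prod_{i\in S}(t_i\pm1)$, where $S\subseteq\{1,\dots,r\}$. Therefore $w$ is
a $\Z$-linear combination of the elements $2^{(j-|S|)_+}w_S^\pm$, where $w_S^\pm$ is
obtained from $ca^{k_1-1}\cdots ca^{k_r-1}$ by replacing the $i$-th $c$ with $b\pm c$ for
$i\in S$. If $k_r=1$, only sets with $r\notin S$ occur, because $w$ is convergent.

The substitution in \eqref{eq:dual} turns $b-c$ into $a$, so it turns $w_S^-$ into words of
depth at most $N-|S|$. Also, $2^{r-|S|}w_S^+\in M$. Since $N=\dep\bl+\deg_2\bl$,
Theorem~\ref{thm:basis} and Proposition~\ref{prop:M} give
\[
v_2(c_\bl(w_S^-))\ge|S|-\deg_2\bl,\qquad v_2(c_\bl(w_S^+))\ge\deg_1\bl-r+|S| .
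\]
Together with Theorem~\ref{thm:basis} for $w$, this shows that $v_2(c_\bl(w))$ is at least
each of
\[
0,\qquad\dep\bl-r,\qquad j-\deg_2\bl,\qquad\deg_1\bl-r+j .
\]
The fourth number is the sum of the second and third, which completes the proof.
\end{proof}

\begin{rem}
Each term of the bound can be attained. By \eqref{eq:even}, the coefficient of
$\sm(\{2\}^n)$ in $\zm(\overline{2n})$ has valuation $n-1$. For $\kk=(1,2)$ and
$\chi_1=\chi_2=1-(-1)^n$, the series equals $-\frac45s(1,2)-6s(2,1)$.
\end{rem}

\section{Generators given by single series}
In this section, we prove Theorem~\ref{thm:single}. We identify indices with words in
$X=\Ft\langle x,y\rangle$ by $1\mapsto x$ and $2\mapsto y$. For a reduced word $w$, put
$\rho(w)=\sum_\bl\varphi_\bl(w)\,\bl\in X$. Define $\rho'$ in the same way, using $R$ in
place of $\Delta_2$. Let $S$ be the operator $u\mapsto x\shuffle u$ on $X$. Then $S^2=0$
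and
\begin{equation}\label{eq:S}
S(x^i)=(i+1)x^{i+1},\qquad S(x^iyu)=(i+1)x^{i+1}yu+x^iy\,Su .
\end{equation}

\begin{lem}\label{lem:rho}
For a reduced word $w$, we have $\rho(w)=\sum_{i\ge0}y^i\shuffle\rho'(L^iw)$. Moreover,
with the convention $x^{-1}=0$,
\[
\rho'(T(m))=x^m,\quad\rho'(E(j)w)=x^jy\,\rho'(w),\quad
\rho'(B(j,c)w)=x^{j-1}y\,S\rho'(w).
\]
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:blocks}. The operator $L$ commutes with $R$. It also commutes with
$\Delta_1$, because it kills products beginning with $E(0)$. Expanding each
$\Delta_2=L+R$ and applying the $L$'s first gives the formula for $\rho$.

Under $\Delta_1$ and $R$, the factor $E(j)$ of $E(j)w$ is untouched until $w$ has
disappeared, and then $R$ turns it into $T(j)$. A factor $B(j,c)$ is killed by $R$. So
$\Delta_1$ must first act on it exactly once, at an arbitrary earlier moment, turning it
into $E(j-1)$. This gives the formulas for $\rho'$.
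\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
In the notation of the introduction, the word of $z(\bl)$ is
\[
w(\bl)=B(j_1,\eta_1)\cdots B(j_r,\eta_r)\,T(j_{r+1}).
\]
By Theorem~\ref{thm:basis} and Nakayama's lemma, it suffices to show that the
$\rho(w(\bl))$ span $X$. Write $\bl=(\{2\}^{q-1},\bl')$, where $\bl'$ is empty or begins
with $1$. Then $w(\bl)=B(0,c)^{q-1}w(\bl')$, and Lemma~\ref{lem:rho} gives
\[
\rho(w(\bl))=y^{q-1}\shuffle\rho'(w(\bl')).
\]
Let $G$ be the span of all these $\rho'(w(\bl'))$, and let
$\mathfrak a=\sum_{i\ge1}y^i\shuffle X$. Since $y^i\shuffle y^{i'}$ is a multiple of
$y^{i+i'}$, induction on the weight reduces us to proving $X=G+\mathfrak a$.

For an index $\kk$ with entries in $\{1,2\}$, let $u(\kk)$ be the image under $\rho'$ of
the corresponding word \eqref{eq:blocks} with all $\eta_i=b$. By Lemma~\ref{lem:rho},
\[
u(\{1\}^m)=x^m,\qquad u(\{1\}^j,2,\kk)=x^jy\,u(\kk)+x^{j-1}y\,Su(\kk).
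\]
By induction on the weight and on $j$, the $u(\kk)$ form a basis of $X$. Call $\kk$ odd if
its number of initial $1$'s is odd. The $u(\kk)$ with $\kk$ odd span $SX$. Indeed, they
span the elements \eqref{eq:S} with $i$ even, and for $i$ odd we have $S(x^i)=0$ and
$S(x^iyu)=S(x^{i-1}y\,Su)$.

The choice of the $\eta_i$ now shows that $G$ contains, for all $u\in X$, the elements
\[
x^m\ \ (m\ge0),\qquad x^jyu+x^{j-1}y\,Su\ \ (j\ge2),\qquad xy\,Su,\qquad y\,Su .
\]
The third kind comes from $\bl'=(1,2,\kk)$ with $\kk$ odd, and the fourth from
$\bl'=(1,2,\kk)$ with $\kk$ not odd. By induction on $j$, we get $x^2X\subseteq G$. Since
$S(x)=0$, $S(xyu)=xy\,Su$ and $S(x^2X)\subseteq x^2X$, we also get $S(xX)\subseteq G$.

The product $y^i\shuffle xu$ equals $y^ixu$ plus words with fewer initial $y$'s. Hence
$X=\Ft+xX+\mathfrak a$. As $S\mathfrak a\subseteq\mathfrak a$, it follows that
$SX\subseteq G+\mathfrak a$. Therefore
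\[
xyu=S(yu)+y\,Su\in G+\mathfrak a .
\]
Thus $xX\subseteq G+\mathfrak a$, and so $X=G+\mathfrak a$.
\end{proof}

\begin{rem}
The entries $2$ cannot all be given the same sign in the motivic form of
Theorem~\ref{thm:single}. Indeed, $\zm(2)=2\sm(2)$, and Lemma~\ref{lem:rho} gives
$\zm(\bar1,\bar1,\bar2)\equiv\zm(\bar1,\bar2,\bar1)\pmod{2\E}$. We do not know whether
these two constant choices span over $\Q$. Zhao (\cite{Zh}) conjectured that in each weight
some linearly independent AMZVs span all the others over $\Z$. Our method works only at
the prime $2$ and leaves this conjecture open.
\end{rem}

\begin{thebibliography}{IKZ}
\bibitem[Br1]{Br} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math.
\textbf{175} (2012), 949--976.
\bibitem[Br2]{Br2} F.~Brown, \emph{Notes on motivic periods}, arXiv:1512.06410.
\bibitem[Ch]{Ch} S.~Charlton, \emph{On motivic multiple $t$ values, Saha's basis
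conjecture, and generators of alternating MZV's}, arXiv:2112.14613.
\bibitem[De]{De} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de
$\mathbf G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES \textbf{112} (2010),
101--141.
\bibitem[DG]{DG} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de
Tate mixte}, Ann. Sci. \'Ec. Norm. Sup. \textbf{38} (2005), 1--56.
\bibitem[Go]{Go} A.~B.~Goncharov, \emph{Multiple polylogarithms and mixed Tate motives},
arXiv:math/0103059.
\bibitem[Hi]{Hi} M.~Hirose, \emph{Confluence relations, Hoffman basis over $\Zt$, and the
Deligne--Drinfeld conjecture}, arXiv:2610.23719.
\bibitem[HS]{HS} M.~Hirose and N.~Sato, \emph{The motivic Galois group of mixed Tate
motives over $\Z[1/2]$ and its action on the fundamental group of
$\mathbb P^1\setminus\{0,\pm1,\infty\}$}, arXiv:2007.04288.
\bibitem[Ho]{Ho} M.~E.~Hoffman, \emph{The algebra of multiple harmonic series},
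J. Algebra \textbf{194} (1997), 477--495.
\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle
relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.
\bibitem[Ma]{Ma} W.~Machida, \emph{New Hoffman-type generators for alternating multiple
zeta values}, arXiv:2610.11521.
\bibitem[Zh]{Zh} J.~Zhao, \emph{Double shuffle relations of Euler sums}, arXiv:0705.2267.
\end{thebibliography}

\end{document}
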